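# The b-function lemma in every direction, with effective bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beilinson and Gaitsgory showed that all but finitely many fibres of a coherent $D_X[s]$-lattice in $j_*(Mf^s)$ are $!$-extensions or $*$-extensions. For several functions this dichotomy can fail on a Zariski dense set of parameters. We identify every fibre outside finitely many hyperplanes, for every holonomic $M$ and every lattice. The answer uses exact extension functors $j_v$ indexed by directions $v\in\mathbb Z^r$. For the lattice $D_X[s]f^s$ we bound the exceptional hyperplanes explicitly. This yields an explicit element of the Bernstein–Sato ideal of any tuple of functions.

## 1. Setting and known results

Let $k$ be algebraically closed of characteristic $0$, and let $X$ be a smooth connected variety of dimension $n$. Let $f_1,\dots,f_r$ be nonzero regular functions, $Y$ the reduced zero divisor of their product, and $j:U\hookrightarrow X$ its complement. Let $M$ be a holonomic $D_U$-module, possibly irregular. Put
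$$R=k[s_1,\dots,s_r],\qquad J=j_*(M[s]f^s),\qquad M^\lambda=M\otimes f^\lambda\quad(\lambda\in k^r),$$
and write $\mathbf 1=(1,\dots,1)$.

A *lattice* is a coherent $D_X[s]$-submodule $N\subset J$ with $N|_U=J|_U$. Its fibre $N_\lambda=N/(s-\lambda)N$ has canonical maps
$$j_!M^\lambda\longrightarrow N_\lambda\longrightarrow j_*M^\lambda. \tag{1}$$

The best earlier results known to me are the following. I cite from memory and could not search the literature.

* **One function** [BG, Theorem 1]. For $r=1$, both maps (1) are isomorphisms outside finitely many cosets of $\mathbb Z$. In each such coset, the first is an isomorphism for $\lambda\gg0$ and the second for $\lambda\ll0$.
* **Several functions.** Sabbah [Sab] constructed b-functions that are products of linear forms; see also Gyoja [G]. Wu and Zhou [WZ] extended the maximal and minimal extensions to several functions. These give $j_*$ and $j_!$ when all exponents are shifted far down, respectively far up.
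* **The locus where $j_!\ne j_*$.** Its hyperplane structure comes from work of Maisonobe [M] and Budur–van der Veer–Wu–Zhou [BVWZ], with further results by Wu and van der Veer. I also recall recent work of Davis and Yang on multivariate $V$-filtrations, which provides canonical flat lattices.
* **Bounds for $M=\mathcal O_U$.** For $r=1$ and $n\ge2$, the roots of the b-function lie in $(-n,0)$, by Kashiwara [K] and Saito [S]. For general $r$, Budur, van der Veer and Van Werde [BVV] extended Lichtin's estimate. They bound from below the constant terms of the hyperplanes in the zero locus of a Bernstein–Sato ideal. As I recall, they state the upper bound for $r>1$ as an open problem.

## 2. New results

### The functors $j_v$

For $v\in\mathbb Z^r$, let $\gamma_v:U\to X\times\mathbb G_m$ be the graph of $f^v=\prod f_l^{v_l}$. It is an affine locally closed embedding. For a holonomic module $\mathcal K$ on $X\times\mathbb G_m$, let $\overline{\mathcal K}$ be its extension to $X\times\mathbb P^1$ by $!$ along $X\times\{0\}$ and by $*$ along $X\times\{\infty\}$. Let $p:X\times\mathbb P^1\to X$ be the projection. Writing $+$ for D-module direct image, define
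$$j_vM=p_+\,\overline{\gamma_{v+}M}.$$

This complex is the $*$-direct image of a module along the affine map $X\times\mathbb A^1\to X$, so it lies in degrees $\le0$. It is also the $!$-direct image of a module along $X\times(\mathbb P^1\setminus0)\to X$, so it lies in degrees $\ge0$. Thus $j_v$ is an exact functor on holonomic modules, and $(j_vM)|_U=M$.

For $v=\pm\mathbf 1$, the function $f^v$ extends to a morphism $X\to\mathbb P^1$ that sends $Y$ to $0$, respectively $\infty$. Hence
$$j_{\mathbf 1}=j_!,\qquad j_{-\mathbf 1}=j_*. \tag{2}$$

### Signs

Fix a $\mathbb Q$-linear map $\rho:k\to\mathbb R$ with $\rho(1)=1$, for example the real part if $k=\mathbb C$. We consider hyperplanes $H=\{L_H(s)=\alpha_H\}$, where $L_H$ is a primitive linear form with coefficients in $\mathbb N=\{0,1,\dots\}$. Call $H$ *positive* if $\rho(\alpha_H)\ge0$, and *negative* otherwise.

**Theorem A.** *There is a set of such hyperplanes, called walls, which is a finite union of $\mathbb Z^r$-orbits and has the following properties.*

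**(a)** *The map $j_!M^\lambda\to j_*M^\lambda$ is an isomorphism if and only if $\lambda$ lies on no wall.*

*Let $C_\lambda\subset\mathbb R^r$ be the open cone defined by $L_H>0$ for the positive walls through $\lambda$ and $L_H<0$ for the negative walls through $\lambda$. For every lattice $N$ there are finitely many walls such that, for every $\lambda$ outside them:*

**(b)** *$N$ is $R$-flat at $\lambda$, and for every $v\in C_\lambda\cap\mathbb Z^r$ there is an isomorphism*
$$N_\lambda\simeq j_v(M^\lambda)$$
*that is the identity on $U$.*

**(c)** *The first map in (1) is an isomorphism if and only if all walls through $\lambda$ are positive. The second is an isomorphism if and only if all are negative.*

*Moreover, there is a lattice $V$ for which (b) and (c) hold at every $\lambda$.*

The cone $C_\lambda$ is never empty, since it contains $\rho(\lambda)+\varepsilon\mathbf 1$ for small $\varepsilon>0$. For $r=1$, Theorem A gives [BG, Theorem 1].

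Suppose two walls $H,H'$ are not parallel. Translate a point of $H\cap H'$ by the integer vectors $w$ with $L_H(w)\gg0\gg L_{H'}(w)$. By (c), we obtain a Zariski dense set of parameters where neither map in (1) is an isomorphism. Part (b) identifies these fibres.

### The effective statement

Now let $k=\mathbb C$, $n\ge2$ and $M=\mathcal O_U$. Let $\pi:Z\to X$ be a projective log resolution of $Y$ that is an isomorphism over $U$. Write $E=\pi^{-1}(Y)_{\rm red}=\sum_{i\in I}E_i$, and put
$$L_i(s)=\sum_l\operatorname{ord}_{E_i}(f_l)s_l,\qquad m_i=\operatorname{ord}_{E_i}(\pi^*Y),\qquad \kappa_i=\operatorname{ord}_{E_i}K_{Z/X}.$$

**Theorem B.**

**(a)** *For $N=D_X[s]f^s$, conclusions (b) and (c) of Theorem A hold at every $\lambda$ outside the hyperplanes*
$$L_i(s)+c=0,\qquad i\in I,\quad c\in\mathbb Z,\quad 0<c<(n-1)m_i.$$

**(b)** *For every $a\in\mathbb N^r$, with empty products equal to $1$,*
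$$\Bigg(\prod_{i\in I}\ \prod_{c=\kappa_i+1}^{L_i(a)+(n-1)m_i-1}\big(L_i(s)+c\big)\Bigg)f^s\ \in\ D_X[s]f^{s+a}.$$

Part (b) gives the upper bound mentioned in §1. It controls components of every codimension, as well as multiplicities.

Since $m_i\le L_i(\mathbf 1)$, the usual Bernstein–Sato ideal ($a=\mathbf 1$) contains a product of forms $L(s)+c$ with $0<c<nL(\mathbf 1)$. This extends the interval $(-n,0)$ to any number of functions.

The coefficient $n-1$ in (b) cannot be replaced by a smaller real constant. Indeed, the b-function of $x_1^d+\dots+x_n^d$ has the root $-n(d-1)/d$, which tends to $-n$.

### What is new, and what is used

The new claims are Theorem A(b), (c) in all directions, with a finite exceptional set of walls for each lattice, and Theorem B for several functions. I do not claim novelty for the linearity of the walls, for A(a), or for the existence of a flat lattice. They are proved here because the argument yields them.

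Several ideas are borrowed. Extending by $!$ at $0$ and $*$ at $\infty$ comes from Deligne's fibre functor, described in Katz's *Convolution and Equidistribution*. The stabilizer argument in Lemma 2 is in the style of the Ore–Sato theorem. Section 7 combines the Kashiwara–Lichtin method, the residue homotopy used by Esnault and Viehweg, and the generation-level method of Mustață and Popa.

Besides the standard D-module formalism and the one-function theorem stated in §1, we use three results.

1. **Bernstein's theorem.** Over any field of characteristic $0$, $j_*$ preserves holonomicity.
2. **Generic freeness.** Let $A$ be a finitely generated $k$-domain. A finite module over a finitely generated commutative $A$-algebra becomes free over $A[1/q]$ after inverting some $q\neq0$. Passing to a good filtration gives the same for finite $D(X')\otimes A$-modules, with $X'$ smooth and affine.
3. **Local vanishing**, used only for Theorem B. In that setting,
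$$R^q\pi_*\Omega^p_Z(\log E)=0\quad\text{if }p+q>n,\ \text{ or if }p+q=n\text{ and }q\ge n-1. \tag{3}$$
The first case is due to Saito; see [MP, Theorem 32.1]. The second is [MP, Theorem B together with Theorem 17.1].

We also use repeatedly that the integer points of a translate of a real cone with nonempty interior are Zariski dense.

## 3. Walls

Arguments with sections are made on a fixed finite affine cover of $X$. We write $N_{\mathfrak q}$, $N_{(\lambda)}$ and $N_{(H)}$ for localization at a prime $\mathfrak q\subset R$, at a point $\lambda$, and at the generic point of an irreducible hypersurface $H$. Since $J$ is $R$-torsion-free, all these lie in $J\otimes_Rk(s)$.

For $w\in\mathbb Z^r$, define a $D_X$-linear automorphism of $J$ by
$$t^w(x(s)f^s)=f^wx(s+w)f^s.$$
It permutes the lattices and induces isomorphisms
$$N_{(\lambda+w)}\simeq(t^wN)_{(\lambda)},\qquad N_{(H+w)}\simeq(t^wN)_{(H)},\qquad M^{\lambda+w}\simeq M^\lambda.$$

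Choose an $\mathcal O_X$-coherent submodule $M_0\subset j_*M$ that generates $M$ on $U$, and put $G=D_X[s]M_0f^s$. This is a lattice, and $t^wG\subset G$ for $w\in\mathbb N^r$.

**Lemma 1.** *Let $N$ be a lattice and $u\in\mathbb Z_{>0}^r$.*

*(i) We have $J=\bigcup_mt^{-mu}G$, and $t^{mu}G\subset N\subset t^{-mu}G$ for $m\gg0$.*

*(ii) We have $N\otimes_Rk(s)=J\otimes_Rk(s)$. Hence the quotient of two nested lattices is killed by a nonzero polynomial.*

*(iii) Let $O\subset\mathbb Z^r$ be a translate of $\mathbb N^r$ or $-\mathbb N^r$. There is a finite set $O'\subset O$ such that, for every prime $\mathfrak q$, some $w\in O'$ satisfies*
$$(t^wG)_{\mathfrak q}=\bigcap_H(t^wG)_{(H)}.$$
*Here $H$ runs over the irreducible hypersurfaces containing the zero set of $\mathfrak q$.*

*Proof.* (i) Every differential operator with poles on $Y$ is locally of the form $Qf^{-mu}$ with $Q\in D_X$. This gives the union, and hence the upper inclusion. Since $J/N$ is supported on $Y$, we have $f^{mu}M_0f^s\subset N$ for large $m$. This gives the lower inclusion.

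(ii) The module $J\otimes k(s)$ is holonomic over the field $k(s)$, hence coherent. So it equals $(t^{-mu}G)\otimes k(s)$ for some $m$. Applying translations, it equals $(t^wG)\otimes k(s)$ for every $w$. Now use (i).

(iii) Choose $q\ne0$ with $G[1/q]$ free over $R[1/q]$ on each chart. By Zariski density, the polynomials $q(s+w)$, $w\in O$, have no common zero. So finitely many of them generate the unit ideal, and we let $O'$ index these. If $q(s+w)\notin\mathfrak q$, then $(t^wG)_{\mathfrak q}$ is free over $R_{\mathfrak q}$. This ring is the intersection of its localizations at height-one primes. ∎

**Definition.** A *wall* is an irreducible hypersurface $H\subset\mathbb A^r$ such that $N_{(H)}\ne J_{(H)}$ for some lattice $N$.

The set of walls is stable under $\mathbb Z^r$.

**Lemma 2.** *The walls form finitely many $\mathbb Z\mathbf 1$-orbits. Each is a hyperplane $\{L_H=\alpha_H\}$, with $L_H$ primitive and with coefficients in $\mathbb N$.*

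*Proof.* Fix $u\in\mathbb Z^r_{>0}$, and let $b_u\neq0$ kill $G/t^uG$. If $H$ is a wall, the chain $(t^{mu}G)_{(H)}$, $m\in\mathbb Z$, is not constant, by Lemma 1(i). A jump between $m$ and $m+1$ forces $b_u$ to vanish on $H+mu$. So there are finitely many $\mathbb Zu$-orbits of walls.

Let $\Gamma\subset\mathbb Z^r$ be the stabilizer of $H$. It follows that $\Gamma+\mathbb Zu$ has finite index in $\mathbb Z^r$. Also, $H$ is stable under the Zariski closure of $\Gamma$, which is its $k$-span. Hence $\Gamma$ has rank $r-1$, and $H$ is a translate of that span.

Thus $H=\{L=\alpha\}$ with $L$ primitive integral and $L(u)\ne0$. This holds for every $u\in\mathbb Z^r_{>0}$, so $L$ cannot have coefficients of both signs. ∎

**Lemma 3.** *If the zero set of a prime $\mathfrak q$ is contained in no wall, then $N_{\mathfrak q}=J_{\mathfrak q}$ for every lattice $N$. Any two lattices have the same localizations outside finitely many walls.*

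*Proof.* Choose $m$ with $t^{m\mathbf 1}G\subset N$, and apply Lemma 1(iii) to $O=m\mathbf 1+\mathbb N^r$. No hypersurface in the intersection is a wall, so the intersection contains $J_{\mathfrak q}$. Thus $J_{\mathfrak q}\subset(t^wG)_{\mathfrak q}\subset N_{\mathfrak q}$.

For lattices $N,N'$, the module $(N+N')/(N\cap N')$ is coherent over $D_X[s]$. Its support in $\operatorname{Spec}R$ is therefore the zero set of its annihilator. By the first assertion, each of the finitely many irreducible components of this support lies in a wall. ∎

## 4. A lattice that is constant along cones

Let $H$ be a wall. The hyperplanes $H+m\mathbf 1$ are distinct, so $b_{\mathbf 1}$ vanishes on only finitely many of them. Hence the chain $(t^{m\mathbf 1}G)_{(H)}$ has finitely many jumps. It equals $J_{(H)}$ for $m\ll0$. Call its value for $m\gg0$ $J^{\min}_H$.

By Lemma 1(i), $J_H^{\min}$ is the smallest localization of a lattice at $H$. In particular $t^wJ^{\min}_{H+w}=J^{\min}_H$. The quotient $J_{(H)}/J_H^{\min}$ is nonzero and is killed by a power of $L_H-\alpha_H$.

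Since there are finitely many $\mathbb Z\mathbf 1$-orbits of walls, there is an integer $B>0$ such that
$$G_{(H)}=J_H^{\min}\ \text{ if }\rho(\alpha_H)\ge B,\qquad G_{(H)}=J_{(H)}\ \text{ if }\rho(\alpha_H)\le-B. \tag{4}$$

Every section of $J$ lies in some $t^{-m\mathbf 1}G$. By (4), it therefore lies in $J_H^{\min}$ for all but finitely many positive walls. So we may define
$$V=\ker\Big(J\to\bigoplus_{H\text{ positive wall}}J_{(H)}/J_H^{\min}\Big).$$

**Proposition 4.** *$V$ is an $R$-flat lattice. For every $\lambda$ and every integer vector $w$ in the closure $\overline C_\lambda$,*
$$t^w\big(V_{(\lambda+w)}\big)=V_{(\lambda)}. \tag{5}$$

*Proof.* Localizing the definition shows that $V_{(H)}=J_H^{\min}$ for positive walls, and $V_{(H)}=J_{(H)}$ for all other irreducible hypersurfaces. It also gives
$$V_{(\lambda)}=J_{(\lambda)}\cap\bigcap_{H\ni\lambda,\ H\text{ positive wall}}J_H^{\min}.$$
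The map $H\mapsto H+w$ is a bijection from the walls through $\lambda$ to the walls through $\lambda+w$. It preserves signs when $w\in\overline C_\lambda$. This proves (5).

By (4), $t^{B\mathbf 1}G\subset V$. Now let $w\in O=-B\mathbf 1-\mathbb N^r$. Then $V_{(H)}\subset(t^wG)_{(H)}$ for every irreducible hypersurface $H$. Indeed, for a positive wall the left side is minimal, and otherwise the right side is $J_{(H)}$. Lemma 1(iii) now gives
$$V\subset\sum_{w\in O'}t^wG,$$
because this inclusion holds at every prime. The sum is finite and $D_X[s]$ is Noetherian, so $V$ is a lattice.

By generic freeness, $V$ is flat over a dense open subset of $\mathbb A^r$. This subset meets $\lambda+(C_\lambda\cap\mathbb Z^r)$. So (5) gives flatness at every $\lambda$. ∎

By Lemma 3, every lattice agrees with $V$ outside finitely many walls. It therefore suffices to prove Theorem A for $N=V$ and all $\lambda$.

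## 5. Proof of Theorem A(b)

Fix $\lambda$ and $v\in C_\lambda\cap\mathbb Z^r$. We compare two coherent families on the line $s=\lambda+\sigma v$. Put
$$J'=J\otimes_Rk[\sigma]=j_*\big(M^\lambda[\sigma](f^v)^\sigma\big).$$

**The first family** is $P_1=V\otimes_Rk[\sigma]$. No wall contains the line, because $L_H(v)\neq0$ for each wall through $\lambda$. By Lemma 3, the map $P_1\to J'$ becomes an isomorphism over $k(\sigma)$.

**The second family.** Let $\mathcal K=\gamma_{v+}M^\lambda$. Let $\tau$ be the coordinate on $\mathbb G_m$, and let $\iota:X\times\mathbb G_m\to X\times\mathbb P^1$ be the inclusion. Choose a coherent $D_{X\times\mathbb P^1}[\sigma]$-submodule
$$\widetilde N\subset\widetilde J:=\iota_*(\mathcal K[\sigma]\tau^\sigma)$$
that equals $\widetilde J$ on $X\times\mathbb G_m$.

On the chart at $0$, this is a lattice for the function $\tau$ with parameter $\sigma$. On the chart at $\infty$, it is a lattice for $\tau^{-1}$ with parameter $-\sigma$. By Lemma 1(ii), $\widetilde J/\widetilde N$ is $k[\sigma]$-torsion. The one-function theorem on the two charts gives
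$$\widetilde N/(\sigma-m)\widetilde N\simeq\overline{\mathcal K\tau^m}=\overline{\gamma_{v+}M^{\lambda+mv}}\qquad\text{for integers }m\gg0. \tag{6}$$

Since $p\circ\iota\circ\gamma_v=j$, the projection formula gives $p_+\widetilde J=J'$. Since $p$ is projective, the modules $\mathcal H^ip_+\widetilde N$ are coherent over $D_X[\sigma]$; the usual proof by induced modules is unaffected by a central variable.

Direct image commutes with localization in $\sigma$. So $\mathcal H^1p_+\widetilde N$ is killed by a nonzero polynomial in $\sigma$, and the map
$$P_2:=\mathcal H^0p_+\widetilde N\longrightarrow J'$$
becomes an isomorphism over $k(\sigma)$. Multiplication by $\sigma-m$ is injective on $\widetilde N$. Its long exact sequence and (6) give
$$P_2/(\sigma-m)P_2\simeq j_v(M^{\lambda+mv})\qquad(m\gg0).$$

**Comparison.** Let $P_3\subset J'$ be the sum of the images of $P_1$ and $P_2$. The maps $P_1\to P_3\leftarrow P_2$ are the identity on $U$. Their kernels and cokernels are coherent and $k[\sigma]$-torsion. So both maps become isomorphisms after inverting one nonzero polynomial in $\sigma$. Therefore
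$$V_{\lambda+mv}\simeq j_v(M^{\lambda+mv})\qquad(m\gg0),$$
by an isomorphism that is the identity on $U$.

By (5), $t^{mv}$ identifies $V_{\lambda+mv}$ with $V_\lambda$, extending the isomorphism $M^{\lambda+mv}\simeq M^\lambda$. Functoriality of $j_v$ now gives $V_\lambda\simeq j_v(M^\lambda)$. Flatness was proved in Proposition 4. ∎

## 6. Proof of Theorem A(c) and (a)

If all walls through $\lambda$ are positive, then $\mathbf 1\in C_\lambda$. If all are negative, then $-\mathbf 1\in C_\lambda$. So the "if" statements in (c) follow from (b) and (2). The converses need two lemmas.

**Lemma 5.** *Let $N'\subset N''$ be lattices that differ at the generic point of a wall $H$. Then $N'_\mu\to N''_\mu$ is not surjective, for all $\mu$ in a dense open subset of $H$.*

*Proof.* Put $Q=N''/N'$ and $\ell=L_H-\alpha_H$. The nonzero module $Q_{(H)}$ is killed by a power of $\ell$, so $(Q/\ell Q)_{(H)}\ne0$. By generic freeness over $R/(\ell)$, the fibres $Q_\mu$ are nonzero on a dense open subset of $H$. ∎

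**Lemma 6.** *Every injective $D_X$-linear map $V_\mu\to V_{\mu'}$ is an isomorphism.*

*Proof.* We work on an affine chart of $X$, embedded as a closed subvariety of an affine space. The direct image of $V$ is a finite module over $W\otimes R$, where $W$ is a Weyl algebra. Choose a good filtration for the Bernstein filtration, with $R$ in degree $0$.

Apply generic freeness to the associated graded module. Over a dense open subset of $\mathbb A^r$, the fibres then have good filtrations with the same Hilbert function. By (5) and Zariski density, every fibre is isomorphic to one over this subset.

So all fibres have the same Bernstein multiplicity. They are holonomic by (b). Multiplicity is additive on holonomic modules and positive on nonzero ones, so the cokernel of an injection is zero. ∎

Suppose some wall through $\lambda$ is negative. Then $\mathbf 1\notin C_\lambda$, so $\mathbf 1$ violates an inequality defining a facet of $C_\lambda$. That facet belongs to a negative wall $H$. Likewise, if some wall through $\lambda$ is positive, using $-\mathbf 1$ gives a facet belonging to a positive wall $H$.

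In either case, the set
$$T=\lambda+\big(\mathbb Z^r\cap\overline C_\lambda\cap\ker L_H\big)$$
is Zariski dense in $H$. By (5), the diagram (1) for $V$ at any $\mu\in T$ is isomorphic to the diagram at $\lambda$.

*Case 1: $H$ is negative.* For large $m$, the lattice $N'=t^{m\mathbf 1}G$ is contained in $V$, and $N'_{(H)}=J_H^{\min}\ne V_{(H)}$. By Lemma 5, $N'_\mu\to V_\mu$ is not surjective for some $\mu\in T$. The map $j_!M^\mu\to V_\mu$ factors through it. So the first map in (1) is not surjective at $\lambda$.

*Case 2: $H$ is positive.* For large $m$, the lattice $N''=t^{-m\mathbf 1}V$ contains $V$, and $N''_{(H)}=J_{(H)}\neq V_{(H)}$. By Lemma 5, the map
$$V_\mu\to N''_\mu\simeq V_{\mu-m\mathbf 1}$$
is not surjective for some $\mu\in T$. By Lemma 6, it is not injective. The map $V_\mu\to j_*M^\mu$ factors through it. So the second map in (1) is not injective at $\lambda$.

This proves (c).

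If $\lambda$ lies on no wall, (c) shows that both maps in (1) are isomorphisms. Suppose $\lambda$ lies on a wall. Replacing $\lambda$ by $\lambda-m\mathbf 1$ does not change $M^\lambda$ up to isomorphism, and for large $m$ it makes all walls through $\lambda$ negative. Then the second map in (1) is an isomorphism and the first is not. This proves (a) and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Now $G=D_X[s]f^s$. We shall prove inclusions between lattices, which can be checked locally on $X$. So assume that $X$ is affine, has étale coordinates $x_1,\dots,x_n$, and that $Y=\operatorname{div}(h)$. Using $dx=dx_1\wedge\dots\wedge dx_n$, identify $J$ with the right module $j_*(\omega_U[s]f^s)$.

For $e\in\mathbb Z^I$, put $\mathcal F_e^p=\Omega_Z^p(\log E)(-\sum e_iE_i)$. Define a complex of right $\pi^{-1}D_X[s]$-modules, in degrees $-n,\dots,0$, by
$$\mathcal C(e)^{p-n}=\mathcal F_e^p\otimes_{\pi^{-1}\mathcal O_X}\pi^{-1}D_X[s],$$
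$$\nabla(\omega\otimes Q)=d\omega\otimes Q+\sum_l\frac{df_l}{f_l}\wedge\omega\otimes s_lQ+\sum_\nu dx_\nu\wedge\omega\otimes\partial_\nu Q.$$
Over $U$, this is the standard de Rham resolution of $\omega_U[s]f^s$, with augmentation $\omega\otimes Q\mapsto(\omega f^s)Q$.

The higher direct images of its terms are the coherent modules $R^q\pi_*\mathcal F_e^p\otimes_{\mathcal O_X}D_X[s]$. Hence $R^0\pi_*\mathcal C(e)$ is coherent. Restriction to $U$ maps it to $J$, and the image is a lattice, which we call $P(e)$.

**Lemma 7.**

*(i) $t^wP(e)=P(e+L(w))$, where $L(w)=(L_i(w))_i$.*

*(ii) If $e\le e'$, then $P(e')\subset P(e)$, and the quotient is killed by $\prod_i\prod_{c=e_i}^{e_i'-1}(L_i(s)+c)$.*

*(iii) $G\subset P\big((\kappa_i+1)_i\big)$.*

*Proof.* (i) The map $\omega\otimes Q(s)\mapsto f^w\omega\otimes Q(s+w)$ is an isomorphism $\mathcal C(e)\to\mathcal C(e+L(w))$ that induces $t^w$.

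(ii) The inclusion follows from $\mathcal C(e')\subset\mathcal C(e)$. For the annihilator, it suffices to treat the case where $e'$ is obtained by increasing one entry $e_i$ by $1$.

In local coordinates adapted to $E$, let $E_i=\{z=0\}$ and $\theta=z\partial_z$. The class of $\theta$ in $T_Z(-\log E)|_{E_i}$ is independent of the coordinates, since pairing with it is the residue map. So contraction $\iota_\theta$ is globally defined on $\mathcal C(e)/\mathcal C(e')$.

Modulo $z$, the Lie derivative along $\theta$ acts on $\mathcal F_e^p$ as $e_i$. Also $\theta(f_l)/f_l\equiv\operatorname{ord}_{E_i}f_l$ and $\theta(x_\nu)\equiv0$. Cartan's formula therefore gives
$$\nabla\iota_\theta+\iota_\theta\nabla=L_i(s)+e_i$$
on the quotient complex. Thus $L_i+e_i$ kills its hypercohomology, and the long exact sequence proves the claim.

(iii) The section $\pi^*dx\otimes1$ is a global cocycle of degree $0$ in $\mathcal C((\kappa_i+1)_i)$. Its image in $J$ is $f^s$. ∎

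The main point is an inclusion in the opposite direction.

**Proposition 8.** *For $e^*=((n-1)m_i)_i$, we have $P(e^*)\subset G$.*

*Proof.* Write $\mathcal C=\mathcal C(e^*)$ and $\mathcal F^p=\mathcal F^p_{e^*}=h^{n-1}\Omega_Z^p(\log E)$. As an $\mathcal O_Z$-module, $\mathcal F^p\simeq\Omega^p_Z(\log E)$, so (3) applies to it.

Filter $D_X[s]$ by giving each $\partial_\nu$ and each $s_l$ degree $1$. Define subcomplexes
$$W_u\mathcal C^{p-n}=\mathcal F^p\otimes\pi^{-1}D_X[s]_{\le u+p-n}.$$
They exhaust $\mathcal C$ and vanish for $u<0$. The associated graded complex $\mathcal B$ has terms $\mathcal F^p\otimes_{\mathbb C}\mathbb C[\xi,s]$. Its differential is the wedge product with $\sum\xi_\nu dx_\nu+\sum s_l\,df_l/f_l$. Below, $\mathbb H$ denotes hypercohomology on $Z$.

*Step 1: $\mathbb H^i(\mathcal B)=0$ for $i>0$, and $\mathbb H^0(\mathcal B)$ is generated over $\mathbb C[\xi,s]$ in degrees $\le n-2$.*

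List the variables $\xi,s$ as $y_1,\dots,y_{n+r}$, and put $\mathcal B_b=\mathcal B/(y_1,\dots,y_b)\mathcal B$. There are exact sequences of graded complexes
$$0\to\mathcal B_{b-1}(-1)\xrightarrow{y_b}\mathcal B_{b-1}\to\mathcal B_b\to0.$$
The degree-$u$ part of $\mathcal B_{n+r}$ is $\mathcal F^{n-u}$, placed in cohomological degree $-u$. Hence
$$\mathbb H^i(\mathcal B_{n+r})_u=H^{i+u}(Z,\mathcal F^{n-u}).$$
By (3), this vanishes if $i>0$, and also if $i=0$ and $u>n-2$.

If $\mathbb H^i(\mathcal B_b)=0$, then $y_b$ acts surjectively on $\mathbb H^i(\mathcal B_{b-1})$. The grading is bounded below, so this module is zero. By descending induction, $\mathbb H^i(\mathcal B_b)=0$ for all $b$ and all $i>0$.

The long exact sequences now give
$$\mathbb H^0(\mathcal B)/(y_1,\dots,y_{n+r})\mathbb H^0(\mathcal B)=\mathbb H^0(\mathcal B_{n+r}).$$
The right side vanishes in degrees $>n-2$, which proves Step 1.

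*Step 2: $\mathbb H^0(\mathcal C)$ is generated over $D_X[s]$ by the image of $\mathbb H^0(W_{n-2}\mathcal C)$.*

By Step 1 and induction on $u$, we have $\mathbb H^1(W_u\mathcal C)=0$. So the sequences
$$\mathbb H^0(W_{u-1}\mathcal C)\to\mathbb H^0(W_u\mathcal C)\to\mathbb H^0(\mathcal B)_u\to0$$
are exact.

Let $u>n-2$ and $\beta\in\mathbb H^0(W_u\mathcal C)$. By Step 1, its image in $\mathbb H^0(\mathcal B)_u$ has the form $\sum y_b\beta_b$. Lift each $\beta_b$ to $\mathbb H^0(W_{u-1}\mathcal C)$, multiply on the right by the corresponding $\partial_\nu$ or $s_l$, and subtract the results from $\beta$. The remainder comes from $\mathbb H^0(W_{u-1}\mathcal C)$. Since $\mathbb H^0(\mathcal C)=\varinjlim\mathbb H^0(W_u\mathcal C)$, induction on $u$ proves Step 2.

*Step 3: these generators have no poles.*

The map $\pi$ is an isomorphism outside a closed subset of codimension $\ge2$ in $X$. On an affine open set disjoint from that subset, the terms of $W_{n-2}\mathcal C$ have no higher cohomology. There, a class in $\mathbb H^0(W_{n-2}\mathcal C)$ is represented by a sum of terms $\omega\otimes Q$ with
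$$\omega\in h^{n-1}\omega_X(Y)=h^{n-2}\omega_X,\qquad\deg Q\le n-2.$$

Each $h\,\partial_\nu(f_l)/f_l$ is regular. So for $c\ge1$, a derivation maps $h^c\omega_X[s]f^s$ into $h^{c-1}\omega_X[s]f^s$. It follows that $(\omega f^s)Q\in\omega_X[s]f^s$.

Thus the image of the class in $J$ has no pole in codimension one. Since $X$ is normal, it lies in $\omega_X[s]f^s\subset G$. With Step 2, this proves the proposition. ∎

**Proof of B(b).** Put $e=(\kappa_i+1)_i$, and let $e'$ be the componentwise maximum of $e$ and $e^*+L(a)$. The polynomial $b(s)$ in the statement is the one that Lemma 7(ii) attaches to $e\le e'$. Hence
$$b\,G\subset b\,P(e)\subset P(e')\subset P(e^*+L(a))=t^aP(e^*)\subset t^aG=D_X[s]f^{s+a}.\qquad∎$$

**Proof of B(a).** Let $P=P(1,\dots,1)$. We first show that $P=V$.

Fix $\lambda$. Consider the integer vectors $w\in C_\lambda$ such that, for each $i$,
$$L_i(w)>0\ \text{ if }\rho(L_i(\lambda))\ge0,\qquad L_i(w)<0\ \text{ otherwise}.$$
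They are the integer points of an open cone containing $\rho(\lambda)+\varepsilon\mathbf 1$, so they are Zariski dense.

Apply Lemma 7(i) and (ii), comparing both $P$ and $t^wP$ with the lattice indexed by the componentwise maximum of their indices. They agree after inverting certain forms $L_i+c$, where $c\ge1$ if $L_i(w)>0$ and $c\le0$ if $L_i(w)<0$. Applying $\rho$ shows that none of these forms vanishes at $\lambda$. Hence $t^w(P_{(\lambda+w)})=P_{(\lambda)}$.

By Lemma 1(ii) and density, we may choose $w$ with $P_{(\lambda+w)}=V_{(\lambda+w)}$. Then (5) gives $P_{(\lambda)}=V_{(\lambda)}$. Since $\lambda$ was arbitrary, $P=V$.

Lemma 7 and Proposition 8 now give
$$P(e^*)\subset G\subset P(1,\dots,1)=V.$$
So $V/G$ is killed by $\prod_i\prod_{c=1}^{(n-1)m_i-1}(L_i(s)+c)$. Outside the zeros of this polynomial, $G_{(\lambda)}=V_{(\lambda)}$. Theorem A(b) and (c) hold for $V$ at every point, so they hold for $G$ at these points. ∎
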